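\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Art}{\mathbf{Art}_{\K}}
\newcommand{\END}{\mathcal{E}\!\mathit{nd}}
\newcommand{\EXT}{\mathcal{E}\!\mathit{xt}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
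\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The trace theorem for deformations of pairs]{An elementary proof of the
trace theorem for deformations of pairs (variety, coherent sheaf)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iacono and Manetti that compares the
deformations of a pair $(X,\sF)$ with those of $(X,\det\sF)$, for a coherent
sheaf $\sF$ on a smooth projective variety $X$. The proof is a computation with
matrices on an affine cover, based on the identity $\det(1+uv)=\det(1+vu)$. It
works over every field and for sheaves of every rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $\K$, with tangent sheaf
$\Theta_X$, and let $\sE^*\to\sF$ be a finite locally free resolution of a
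coherent sheaf. The alternating tensor product of the line bundles $\det\sE^q$
is the determinant $\det\sF$, and the alternating sum of the traces on the
$\sE^q$ induces linear maps
\[ \Tr^i\colon \Ext^i_X(\sF,\sF)\to H^i(X,\Oh_X). \]
Mukai \cite{Mukai} and Artamkin \cite{Arta} used these maps to compare the
deformations of $\sF$ and of $\det\sF$ on the fixed variety $X$. When $X$ is
deformed too, the corresponding statement is the following.

\begin{theorem}[Iacono--Manetti {\cite[Theorem 1.2]{IM}}]\label{thm.main}
For every coherent sheaf $\sF$ on $X$:
\begin{enumerate}
\item if $\Tr^1$ is surjective and $\Tr^2$ is injective, then
$\Def_{(X,\sF)}\to\Def_{(X,\det\sF)}$ is smooth;
\item if $\Tr^2$ is injective and $\Def_{(X,\det\sF)}$ is unobstructed, then so
is $\Def_{(X,\sF)}$;
\item if $H^0(X,\Theta_X)=0$ and $\Hom_X(\sF,\sF)=\K$, then $\Def_{(X,\sF)}$ is
pro-representable.
\end{enumerate}
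\end{theorem}

For holomorphic vector bundles the result is due to Huang \cite{Huang}. In
\cite{IM} the field is algebraically closed of characteristic $0$, and the
theorem is deduced from the construction of a DG-Lie algebra controlling
$\Def_{(X,\sF)}$. This requires derivations of pairs, the Thom--Whitney
totalization and the descent theorem of \cite{FIM}. That construction has an
interest of its own, and we neither use it nor reprove it.

The difficulty lies in (1) and (2), where one needs to know that the trace of
the obstruction is the obstruction of the determinant. For complexes admitting a
global resolution by vector bundles, this is found in \cite{Thomas,HT,Langholf};
see also \cite{STV} for an approach by derived geometry. However, an ample line
bundle need not extend to a deformation of $X$, so the usual construction of a
global resolution is not available for a deformed sheaf. The general statement
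was proved by Lieblich and Olsson \cite{LO}, for perfect complexes on a ringed
site, by means of $K$-theory and $\infty$-categories. Their theorem implies (1)
and (2) in every characteristic.

The aim of this note is to prove Theorem~\ref{thm.main}, over an arbitrary field
and including the case of rank zero, without any of these tools. We describe a
deformation of $\sF$ by local complexes glued up to homotopy, and we lift their
matrices arbitrarily along a small extension. The lifted differentials no longer
satisfy $d^2=0$. Nevertheless $d^2$ is killed by the maximal ideal of the base,
while every homotopy $n$ can be taken to vanish modulo this ideal. Therefore
\begin{equation}\label{eq.factor}
1+dn+nd=(1+nd)(1+dn),
\end{equation}
and the alternating determinants of the two factors are inverse to each other.
Thus the homotopies remain invisible to the determinant \emph{after} lifting,
and the proof ends as it would for a vector bundle.

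Several ingredients are borrowed. The gluing data are those of
\cite[Section 1]{FIM} and \cite{IM}, written without exponentials; they are the
first terms of a twisting cochain of Toledo and Tong \cite{TT}. The homotopy
invariance of the determinant for true complexes goes back to Knudsen and
Mumford \cite{KM}; compare \cite{Stacks} for two-term complexes. The computation
closest to ours is that of Langholf \cite[Section 3]{Langholf}. For a global
complex of vector bundles, where no homotopies occur, the three error terms
\eqref{eq.errors} appear in his formula for the truncated Atiyah class. Item (3)
is proved by the standard method of Schlessinger \cite{Sch}.

Section~\ref{sec.pairs} contains the definitions and the proof of (3).
Sections~\ref{sec.lifting} and~\ref{sec.det} describe deformations, determinants
and traces in terms of matrices. Items (1) and (2) are proved in
Section~\ref{sec.obstructions}.

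\section{Deformations and automorphisms of pairs}\label{sec.pairs}

Let $\Art$ be the category of Artin local $\K$-algebras $(A,\m_A)$ with residue
field $\K$. By \emph{reduction} we always mean the functor $-\otimes_A\K$. A
\emph{small extension} is a surjection $B\to A$ in $\Art$ whose kernel is
generated by an element $t\neq0$ with $\m_Bt=0$. If $M$ is a flat $B$-module,
multiplication by $t$ gives an exact sequence
\begin{equation}\label{eq.small}
0\to M\otimes_B\K\xrightarrow{\;t\;}M\to M\otimes_BA\to0 .
\end{equation}

\begin{definition}
A \emph{deformation} of $(X,\sF)$ over $A\in\Art$ consists of a flat $A$-scheme
$X_A$, an $A$-flat coherent sheaf $\sF_A$ on $X_A$, and an identification of the
reduction of $(X_A,\sF_A)$ with $(X,\sF)$. Isomorphisms of deformations are
required to reduce to the identity. The set of isomorphism classes is denoted by
$\Def_{(X,\sF)}(A)$.
\end{definition}

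A natural transformation $G\to G'$ of functors on $\Art$ is \emph{smooth} if
$G(B)\to G(A)\times_{G'(A)}G'(B)$ is surjective for every small extension
$B\to A$. The functor $G$ is \emph{unobstructed} if $G(B)\to G(A)$ is surjective
for every small extension.

\begin{proposition}\label{prop.prorep}
If $H^0(X,\Theta_X)=0$ and $\Hom_X(\sF,\sF)=\K$, then $G=\Def_{(X,\sF)}$ is
pro-representable.
\end{proposition}

\begin{proof}
We first show, by induction on the length of $B$, that every automorphism of a
deformation $(X_B,\sF_B)$ is of the form $(\Id,s)$ with $s\in1+\m_B$. Take a
small extension $B\to A$. After dividing by a scalar, we may assume that the
automorphism is the identity over $A$. By \eqref{eq.small} it acts on
$\Oh_{X_B}$ as $\Id+t\theta$, with $\theta\in H^0(X,\Theta_X)=0$. Hence it acts
on $\sF_B$ as $\Id+te$, with $e\in\Hom_X(\sF,\sF)=\K$, as claimed.

Since $G(\K)$ is a point, Schlessinger's criterion \cite[Theorem 2.11]{Sch} says
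that $G$ is pro-representable provided that
\begin{equation}\label{eq.schl}
G(A'\times_AA'')\to G(A')\times_{G(A)}G(A'')
\end{equation}
is bijective whenever $A''\to A$ is surjective, and that the tangent space of
$G$ is finite dimensional.

Put $C=A'\times_AA''$, and recall that flat modules over an Artin local ring are
free. Let $M'$ and $M''$ be free modules over $A'$ and $A''$ with the same
restriction $M$ to $A$. A basis of $M'$ gives a basis of $M$, which lifts to a
basis of $M''$. So $M'\times_MM''$ is $C$-free and restricts to $M'$ and $M''$.
Conversely, a free $C$-module is the fibre product of its restrictions. Apply
this to the sections of the structure sheaves and of the deformed sheaves on
affine open sets; the fibre products commute with localization. We find that a
deformation over $C$ amounts to deformations $\xi'$ over $A'$ and $\xi''$ over
$A''$, together with an isomorphism $\sigma$ of their restrictions to $A$. Thus
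\eqref{eq.schl} is surjective. It is also injective, since two choices of
$\sigma$ differ by a scalar in $1+\m_A$, which lifts to an automorphism of
$\xi''$.

Finally, the natural transformations $\Def_\sF\to G\to\Def_X$ induce a sequence
of tangent spaces which is exact in the middle. The outer terms are
$\Ext^1_X(\sF,\sF)$ and $H^1(X,\Theta_X)$ \cite[Theorems 2.7 and 5.3]{Hart}, and
both are finite dimensional.
\end{proof}

\section{Lifting the resolution}\label{sec.lifting}

Fix a finite ordered affine open cover $\{U_i\}$ of $X$ on which all the $\sE^q$
are free, and fix a basis of every $\sE^q(U_i)$. Let $X_A$ be a deformation of
$X$. The intersections $U=U_{i_0\cdots i_p}$ are affine, both in $X$ and in
$X_A$. Restrictions to smaller open sets are omitted from the notation.

\begin{definition}
A \emph{lifting} over $U\subset X_A$ is a graded $\Oh_{X_A}(U)$-module $P$ with
a finite homogeneous basis and an endomorphism $d$ of degree $1$, together with
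an identification of the reduction of $(P,d)$ with the complex $\sE^*(U)$. We do
\emph{not} require that $d^2=0$.
\end{definition}

Let $f\colon Q\to P$ be an $\Oh_{X_A}(U)$-linear map of degree $q$ between
liftings. We write $\bar f$ for its reduction and put $\de f=df-(-1)^qfd$, so
that
\begin{equation}\label{eq.rules}
\de(ff')=(\de f)f'+(-1)^qf\,\de f',\qquad \de\de f=d^2f-fd^2 .
\end{equation}
We call $f$ \emph{unipotent} if $q=0$ and $\bar f=\Id$; such a map is
invertible. For maps of degree $0$ we write
\[ f\sim f'\quad\text{if}\quad f-f'=\de n\ \text{ for some $n$ of degree $-1$
with }\bar n=0 . \]
A map with zero reduction is a linear combination of maps with coefficients in
$\m_A$. Hence its composition, in either order, with a map killed by $\m_A$ is
zero.

The next lemma collects the usual consequences of flatness.

\begin{lemma}\label{lem.local}
Let $P$ and $Q$ be liftings over $U$ with $d^2=0$.
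\begin{enumerate}
\item The module $H^0(P)$ is $A$-flat with reduction $\sF(U)$. Every $A$-flat
$\Oh_{X_A}(U)$-module with reduction $\sF(U)$ arises in this way.
\item Every isomorphism $H^0(Q)\to H^0(P)$ that reduces to the identity is
induced by a unipotent chain map, which is unique up to $\sim$.
\item If $\nu\colon Q\to P$ has degree $-1$, $\bar\nu=0$ and $\de\nu=0$, then
$\nu=\de w$ for some $w$ with $\bar w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every finitely generated $A$-module $N$, the complex $P\otimes_AN$ is exact
in negative degrees: this holds for $N=\K$, and follows in general by induction
on the length. Taking $N=A$, we see that $P$ is an $A$-flat resolution of
$H^0(P)$. Then $\Tor_1^A(H^0(P),N)=0$ for all $N$, so $H^0(P)$ is flat. Its
reduction is $\sF(U)$, because cokernels commute with base change.

Conversely, given a flat module $M$ with reduction $\sF(U)$, lift
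$\sE^0(U)\to\sF(U)$ to a map $P^0\to M$ with $P^0$ free. This map is surjective
because $\m_A$ is nilpotent. Since $M$ is flat, its kernel is flat and reduces
to the kernel of $\sE^0(U)\to\sF(U)$. Repeat the step with this kernel and
$\sE^{-1}(U)$, and so on. The last kernel has zero reduction, hence is zero.
This proves (1).

An isomorphism as in (2) is induced by some chain map $f$, and
$\bar f=\Id+\de z$ for some $z$, since $\sE^*(U)$ is a free resolution. If
$\tilde z$ lifts $z$, then $f-\de\tilde z$ is the required unipotent chain map.

Finally, the maps $Q\to P$ with zero reduction form the complex
$\Hom^*(Q,\m_AP)$. The case $N=\m_A$ shows that $\m_AP$ is a resolution of
$\m_AH^0(P)$. So the cohomology of this complex is
$\Ext^*_{\Oh_{X_A}(U)}(H^0(Q),\m_AH^0(P))$. In degree $0$ this gives the
uniqueness in (2), and in degree $-1$ it gives (3).
\end{proof}

\begin{definition}
A \emph{gluing datum} on $X_A$ consists of liftings $(P_i,d_i)$ over $U_i$ and
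of unipotent maps $g_{ij}\colon P_j\to P_i$ over $U_{ij}$, for $i<j$, such that
\begin{equation}\label{eq.datum}
d_i^2=0,\qquad \de g_{ij}=0,\qquad g_{ij}g_{jk}\sim g_{ik}\ \text{ over
$U_{ijk}$, for $i<j<k$}.
\end{equation}
\end{definition}

Given a gluing datum, the maps $H^0(g_{ij})$ satisfy the cocycle condition. So
they glue the flat modules $H^0(P_i)$ into a deformation $\sF_A$ of $\sF$ on
$X_A$. By items (1) and (2) of Lemma~\ref{lem.local}, every deformation of $\sF$
on $X_A$ comes from a gluing datum.

\section{Determinants and trace maps}\label{sec.det}

We always give $P_i$ a basis lifting the chosen basis of $\sE^*(U_i)$, and we
regard maps between liftings as matrices. For a unipotent map $f$ with
components $f^q\colon Q^q\to P^q$, put
\[ \sdet f=\prod_q(\det f^q)^{(-1)^q}\in\Oh_{X_A}(U)^{\times}. \]
This is multiplicative in $f$. The following lemma is the key step; note that
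$d^2$ and $\de f$ are not assumed to vanish.

\begin{lemma}\label{lem.det}
Let $f\colon Q\to P$ be a unipotent map of liftings. Assume that $\m_A$ kills
both $\de f$ and the endomorphism $d^2$ of $Q$. If $f'\sim f$, then
$\sdet f'=\sdet f$.
\end{lemma}

\begin{proof}
Since $f$ is invertible, we can write $f'=f+\de(fn)$, where $n\colon Q\to Q$ has
degree $-1$ and $\bar n=0$. The assumptions give $(\de f)n=0$ and $nd^2n=0$.
Therefore
\[ f'=f(1+dn+nd)=f(1+nd)(1+dn). \]
Sylvester's identity $\det(1+uv)=\det(1+vu)$ holds for rectangular matrices over
any commutative ring. It shows that the determinant of $1+nd$ on $Q^q$ equals
the determinant of $1+dn$ on $Q^{q+1}$. These occur with opposite exponents, so
$\sdet(1+nd)\sdet(1+dn)=1$.
\end{proof}

In particular, for a gluing datum of $\sF_A$ the units $\sdet g_{ij}$ form a
cocycle, which reduces to the transition functions of $\det\sF$. The line bundle
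on $X_A$ defined by this cocycle is $\det\sF_A$. If $(P'_i,g'_{ij})$ is another
gluing datum for $\sF_A$, Lemma~\ref{lem.local}(2) gives unipotent chain maps
$h_i\colon P_i\to P'_i$ with $h_ig_{ij}\sim g'_{ij}h_j$. By Lemma~\ref{lem.det},
the units $\sdet h_i$ identify the two deformations of $\det\sF$. The
construction commutes with base change, and gives the natural transformation
\[ \Def_{(X,\sF)}\to\Def_{(X,\det\sF)},\qquad
(X_A,\sF_A)\mapsto(X_A,\det\sF_A). \]

\begin{remark}
This is the usual determinant of \cite{KM}, and it is the transformation
considered in \cite{IM}. There the gluing maps are written as exponentials, and
$\det\sF$ is glued by the exponentials of the traces of the exponents. The
result is the same because $\exp\circ\Tr=\det\circ\exp$.
\end{remark}

Next we write the maps $\Tr^i$ in terms of cochains. Let $\END^*$ be the complex
of sheaves of endomorphisms of $\sE^*$, with differential $\de$. The trace is
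the morphism of complexes $\Tr\colon\END^*\to\Oh_X$ given in degree $0$ by
$\Tr x=\sum_q(-1)^q\operatorname{tr}(x^q)$. It factors through the quotient
complex
\[ \sC^*:\qquad 0\to\END^0/\de\,\END^{-1}\to\END^1\to\END^2\to\cdots . \]
The projection $\END^*\to\sC^*$ is a quasi-isomorphism, since
$\EXT^q(\sF,\sF)=0$ for $q<0$. On an affine open set $U$ we have
$\sC^0(U)=\END^0(U)/\de\,\END^{-1}(U)$, and we denote sections of $\sC^0$ by
representatives.

Thus $\Ext^*_X(\sF,\sF)$ is the cohomology of the total \v{C}ech complex
$\bigoplus\check C^p(\{U_i\},\sC^q)$, with differential $D=\delta+(-1)^p\de$,
where $\delta$ is the \v{C}ech differential. List the components of a cochain by
increasing \v{C}ech degree. In total degrees $1$ and $2$ we then have
\begin{equation}\label{eq.D}
\begin{aligned}
D(x,y)&=(\de x,\ \delta x-\de y,\ \delta y),\\
D(a,b,c)&=(\de a,\ \delta a-\de b,\ \delta b+\de c,\ \delta c).
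\end{aligned}
\end{equation}
On cocycles, $\Tr^1[x,y]=[\Tr y]$ and $\Tr^2[a,b,c]=[\Tr c]$.

\section{Obstructions to deformations of pairs}\label{sec.obstructions}

Let $B\to A$ be a small extension with kernel $(t)$. Let $X_B$ be a deformation
of $X$ over $B$, and let $\sF_A$ be a deformation of $\sF$ on
$X_A=X_B\times_{\Spec B}\Spec A$.

By \eqref{eq.small}, a map between liftings over $U\subset X_B$ that vanishes
over $A$ is equal to $tx$ for a unique $x\in\END^*(U)$. Its compositions with a
map $f$ are $t\bar fx$ and $tx\bar f$. In particular $\de(tx)=t\,\de x$.
Moreover, if $f$ is unipotent and $x$ has degree $0$, then $f+tx=f(1+tx)$, and
$t^2=0$ gives
\begin{equation}\label{eq.dettrace}
\sdet(f+tx)=(\sdet f)(1+t\Tr x).
\end{equation}

Choose a gluing datum for $\sF_A$, and maps $n_{ijk}$ with $\bar n_{ijk}=0$ and
$g_{ij}g_{jk}-g_{ik}=\de n_{ijk}$. Lift the entries of the matrices $d_i$,
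$g_{ij}$, $n_{ijk}$ to $X_B$ in any way, keeping the same names. The equations
\eqref{eq.datum} now hold up to multiples of $t$:
\begin{equation}\label{eq.errors}
d_i^2=ta_i,\qquad g_{ij}d_j-d_ig_{ij}=tb_{ij},\qquad
g_{ij}g_{jk}-g_{ik}-\de n_{ijk}=tc_{ijk}.
\end{equation}
We regard $\omega=(a,b,c)$ as a cochain of total degree $2$ with values in
$\sC^*$.

\begin{proposition}\label{prop.obstruction}
In this situation:
\begin{enumerate}
\item $D\omega=0$;
\item replacing $d_i$ by $d_i+tx_i$ and $g_{ij}$ by $g_{ij}+ty_{ij}$ changes
$\omega$ into $\omega+D(x,y)$;
\item if $\omega=0$, then $(d_i,g_{ij})$ is a gluing datum on $X_B$, and the
associated sheaf $\sF_B$ restricts to $\sF_A$;
\item $(\sdet g_{ij})(\sdet g_{jk})=(\sdet g_{ik})(1+t\Tr c_{ijk})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $d_i^2$ and $\de g_{ij}=-tb_{ij}$ are killed by $\m_B$. By
\eqref{eq.rules}, every map $n$ between the $P_i$ with $\bar n=0$ therefore
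satisfies
\begin{equation}\label{eq.absorb}
\de\de n=0,\qquad g_{ij}\,\de n=\de(g_{ij}n),\qquad (\de n)g_{ij}=\de(ng_{ij}),
\end{equation}
whenever the compositions are defined.

(1) Apply $\de$ to the three equations \eqref{eq.errors}. Using \eqref{eq.rules}
and \eqref{eq.absorb}, we get
\begin{align*}
t\,\de a_i&=d_id_i^2-d_i^2d_i=0,\\
t\,\de b_{ij}&=g_{ij}d_j^2-d_i^2g_{ij}=t(a_j-a_i),\\
t\,\de c_{ijk}&=(\de g_{ij})g_{jk}+g_{ij}\,\de g_{jk}-\de g_{ik}
=-t(b_{ij}+b_{jk}-b_{ik}).
\end{align*}
So the first three components of $D\omega$ vanish. For the last one,
\eqref{eq.absorb} gives
\[ (g_{ij}g_{jk})g_{kl}\sim g_{il}+t(c_{ijk}+c_{ikl}),\qquad
g_{ij}(g_{jk}g_{kl})\sim g_{il}+t(c_{jkl}+c_{ijl}). \]
Subtracting, we obtain $t(\delta c)_{ijkl}=\de\nu$ for some $\nu$ of degree $-1$
with $\bar\nu=0$. Over $A$ we have $\de\nu=0$, so Lemma~\ref{lem.local}(3)
allows us to write $\nu=\de w+tz$ with $\bar w=0$. Since $\de\de w=0$, it
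follows that $(\delta c)_{ijkl}=\de z$, which is zero in $\sC^0$.

(2) The map $\de n_{ijk}$ does not change, because $tn_{ijk}=0$. Hence the left
hand sides of \eqref{eq.errors} increase by
\[ t\,\de x_i,\qquad t(x_j-x_i-\de y_{ij}),\qquad t(y_{ij}+y_{jk}-y_{ik}), \]
in agreement with \eqref{eq.D}.

(3) Here $a=b=0$ and $c_{ijk}=\de z_{ijk}$ for some $z_{ijk}$. Then
$g_{ij}g_{jk}-g_{ik}=\de(n_{ijk}+tz_{ijk})$, so \eqref{eq.datum} holds on $X_B$.
The sheaf $\sF_B$ restricts to $\sF_A$ because cokernels commute with base
change.

(4) Put $f=g_{ik}+tc_{ijk}$. Then $g_{ij}g_{jk}\sim f$, and $\m_B$ kills $\de f$
and $d_k^2$. Now apply Lemma~\ref{lem.det} over $B$, and then
\eqref{eq.dettrace}.
\end{proof}

\begin{theorem}\label{thm.lift}
Let $X_B$ and $\sF_A$ be as above, and let $\sL_B$ be a line bundle on $X_B$
with an isomorphism $\sL_B|_{X_A}\cong\det\sF_A$. If $\Tr^2$ is injective, then
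$\sF_A$ extends to a deformation $\sF_B$ on $X_B$. If in addition $\Tr^1$ is
surjective, then $\sF_B$ can be chosen so that the given isomorphism extends to
$\sL_B\cong\det\sF_B$.
\end{theorem}

\begin{proof}
Lift the generators of $\det\sF_A$ on the affine sets $U_i$ to generators of
$\sL_B$. The resulting transition functions $\lambda_{ij}$ of $\sL_B$ agree with
$\sdet g_{ij}$ over $A$. Hence
\begin{equation}\label{eq.u}
\sdet g_{ij}=\lambda_{ij}(1+tu_{ij}),\qquad u_{ij}\in\Oh_X(U_{ij}).
\end{equation}
Since $\lambda_{ij}\lambda_{jk}=\lambda_{ik}$,
Proposition~\ref{prop.obstruction}(4) says that
\begin{equation}\label{eq.trc}
\Tr c=\delta u .
\end{equation}
Thus $\Tr^2[\omega]=0$, and by injectivity $\omega$ is a coboundary. By items
(2) and (3) of Proposition~\ref{prop.obstruction}, we can change the lifted
matrices so that $\omega=0$, and they then define an extension $\sF_B$.

Define $u$ by \eqref{eq.u} for these new matrices. Now \eqref{eq.trc} gives
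$\delta u=0$. If $\Tr^1$ is surjective, there are a cocycle $(x,y)$ and
functions $v_i\in\Oh_X(U_i)$ such that $u+\Tr y=\delta v$. Change the matrices
once more, by $(x,y)$. We still have $\omega=0$, and by \eqref{eq.dettrace} the
transition functions of the determinant of the new extension are
\[ \sdet(g_{ij}+ty_{ij})=\lambda_{ij}\bigl(1+t(v_j-v_i)\bigr)
=(1+tv_i)^{-1}\lambda_{ij}(1+tv_j). \]
The units $1+tv_i$ are equal to $1$ over $A$, so they give the required
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $B\to A$ be a small extension and $(X_A,\sF_A)$ a deformation of $(X,\sF)$.
Let $(X_B,\sL_B)$ be a deformation of $(X,\det\sF)$ whose restriction to $A$ is
isomorphic to $(X_A,\det\sF_A)$. In (1) such a deformation is given, and in (2)
one exists by assumption. Use the isomorphism to identify $X_A$ with the
restriction of $X_B$. Then the second assertion of Theorem~\ref{thm.lift} gives
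(1), and the first gives (2). Item (3) is Proposition~\ref{prop.prorep}.
\end{proof}

\end{document}
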